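\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{{\boldsymbol{\upsilon}}}
\newcommand{\bfU}{{\mathbf U}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sfC}{{\mathsf C}}
\newcommand{\sfD}{{\mathsf D}}
\newcommand{\sfE}{{\mathsf E}}
\newcommand{\sfF}{{\mathsf F}}
\newcommand{\sfG}{{\mathsf G}}
\newcommand{\sfK}{{\mathsf K}}
\newcommand{\sfP}{{\mathsf P}}
\newcommand{\sfT}{{\mathsf T}}
\newcommand{\mbz}{{\mathbb Z}}
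\newcommand{\mbn}{{\mathbb N}}
\newcommand{\mbq}{{\mathbb Q}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\bse}{{\boldsymbol e}}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Canonical bases and simple modules of $\bfU(\gl_{m|n})$]{Canonical bases and the simple modules of\\ the quantum supergroups $\bfU(\gl_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n$ and every dominant integral weight $\la$, typical or not, we describe an explicit subset of the Du--Gu canonical basis of $\bfU^-(\gl_{m|n})$ which maps onto a basis of the simple module $L(\la)$. The proof yields a branching rule and a cancellation-free character formula for all these modules. We also modify the canonical basis so that it descends to every Kac module, show that for $n\geq2$ no basis descends to all simple polynomial representations, and determine the simple $\bfU(\gl_{m|1})$-modules to which the canonical basis descends.
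\end{abstract}

\maketitle

\section{Introduction}

A basic feature of the canonical basis of Lusztig and Kashiwara is that one basis of the negative part $\bfU^-$ of a quantum group serves all finite dimensional simple modules at once. Let us say that a basis of $\bfU^-$ \emph{descends} to a highest weight module if the annihilator in $\bfU^-$ of the highest weight vector is spanned by a subset of the basis. The remaining elements then map bijectively onto a basis of the module. For the quantum supergroup $\bfU=\bfU(\gl_{m|n})$, whose finite dimensional modules are not completely reducible, it has been unclear how much of this property survives.

Crystal bases were constructed by Benkart--Kang--Kashiwara \cite{BKK} for polynomial representations, by Kwon \cite{Kw} for Kac modules, and by Jang--Kwon--Uruno \cite{JKU} for $\bfU^-$. Bar-invariant bases of $\bfU^-$ were obtained by Clark--Hill--Wang \cite{CHW} and by Du--Gu \cite{DG}. For $n=1$, it was conjectured in \cite[Conj.~8.9]{CHW} that the canonical basis descends to the simple polynomial representations and to the Kac modules. Du and Gu proved the first assertion \cite[Cor.~7.12]{DG}, and Clark \cite{Cl} later proved both. Descent fails for some atypical simple modules of $\bfU(\gl_{2|1})$ \cite[\S8]{CHW}, and Clark asked what happens for the simple $\bfU(\gl_{m|1})$-modules not covered by the conjecture. For general $n$, Du and Gu asked for a canonical way of selecting a basis of a simple polynomial representation from the spanning set induced by their basis; see the discussion before \cite[Th.~7.10]{DG}.

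We solve this selection problem for every finite dimensional simple module with integral weights. The Du--Gu basis $\{\sfC_A\}$ is indexed by a poset of triangular matrices. Relative to a dominant weight $\la$, some of these matrices are Gelfand--Tsetlin patterns. A pattern determines a lattice walk from each atypical position of $\la$, and we call it \emph{admissible} if every such walk ends to the right of its starting point (Definition~\ref{admissible}). Our main result, Theorem~\ref{main}, says that
$$\{\sfC_Av_\la\mid A\text{ is admissible}\}\quad\text{is a basis of }L(\la),$$
and that $A$ is admissible if and only if $\sfC_Av_\la$ is not in the span of the vectors $\sfC_Bv_\la$ with $B\prec A$. Thus the selection involves no choices. For polynomial representations the admissible patterns are the semistandard supertableaux (Theorem~\ref{polynomial}).

Explicit bases were previously known for $\gl_{m|1}$ \cite{Pa1}, for typical modules \cite{Pa2,FK}, and for polynomial representations \cite{Mo,SV,AE}; see also \cite{FSZ}. We know of none for general atypical $\la$. Counting admissible patterns also gives a formula for $\ch L(\la)$ which, unlike those of \cite{Se,Br,SZ}, contains no signs.

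The proof has two ingredients. The first is an integral bar-invariant basis $\{\sfD_A\}$ of $\bfU^-$ which descends to all Kac modules, for all $m$ and $n$ (Theorem~\ref{Kac}). It coincides with $\{\sfC_A\}$ when $n\leq2$. We compare PBW bases through rank two moves, as Lusztig \cite{Lu} does for quantum groups and Clark \cite{Cl} does for $n=1$. The second is a branching rule from $\gl_{m|n}$ to $\gl_{m|n-1}$ (Theorem~\ref{branching}), which shows that nonisomorphic simple modules in one block have no common composition factor after restriction. We derive it from Brundan's decomposition numbers \cite{Br}. The combinatorial devices used here come from other contexts. Superimposing and recolouring two families of paths appears in work of Fulmek--Kleber \cite{FuK} and Rhoades--Skandera \cite{RS}, and Brundan--Stroppel \cite{BS2,BS4} describe projective functors by stacking crossingless matchings on cap diagrams.

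One would like the non-admissible vectors simply to vanish. This cannot be arranged: if $n\geq2$, then no basis of $\bfU^-$ descends to all simple polynomial representations (Proposition~\ref{nogo}). For $n=1$, Theorem~\ref{n=1} determines exactly the simple modules to which the canonical basis descends.

The necessary facts from \cite{DG} are recalled in \S2. Kac modules are treated in \S3 and the branching rule in \S4. The main theorem is proved in \S5 and illustrated in \S6. The last section deals with descent to simple modules.

Throughout, $m\geq1$, $n\geq0$ and $N=m+n$. Put $\hat i=0$ for $i\leq m$ and $\hat i=1$ for $i>m$. For an indeterminate $\up$, put $\up_i=\up^{(-1)^{\hat i}}$, $\sZ=\mbz[\up,\up^{-1}]$, $[a]=(\up^a-\up^{-a})/(\up-\up^{-1})$ and $x^{(a)}=x^a/([1]\cdots[a])$. Let $\bse_i$ be the standard basis vectors of $\mbz^j$ and $\al_h=\bse_h-\bse_{h+1}$. We write $\mu\unrhd\nu$ if $\mu-\nu\in\sum_h\mbn\al_h$.

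\section{PBW bases, canonical bases and patterns}

Let $\bfU$ be the $\mbq(\up)$-algebra with generators $\sfK_i^{\pm1}$ ($1\leq i\leq N$) and $\sfE_h,\sfF_h$ ($1\leq h<N$) defined in \cite{Z} and \cite[Def.~4.1]{DG}. The only odd generators are $\sfE_m$ and $\sfF_m$. The subalgebra $\bfU^-$ generated by the $\sfF_h$ is graded by $\deg\sfF_h=\al_h$. Its relations include $\sfF_m^2=0$, $\sfF_h\sfF_k=\sfF_k\sfF_h$ for $|h-k|>1$, and
\begin{equation}\label{Serre}
x^2y-[2]xyx+yx^2=0
\end{equation}
for $x=\sfF_h$, $y=\sfF_{h\pm1}$ and $h\neq m$. The bar involution of $\bfU^-$ is the ring automorphism which fixes each $\sfF_h$ and inverts $\up$. Let $U_\sZ^-$ be the $\sZ$-subalgebra generated by the $\sfF_h^{(a)}$, and let $\tau$ be the anti-automorphism of $\bfU$ which fixes $\sfK_i$ and interchanges $\sfE_h$ and $\sfF_h$.

Define root vectors by $\sfF_{a,a+1}=\sfF_a$ and
$$\sfF_{a,b}=\sfF_{c,b}\sfF_{a,c}-\up_c^{-1}\sfF_{a,c}\sfF_{c,b}\qquad(a<c<b).$$
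They do not depend on $c$, and $\sfF_{a,b}^2=0$ if $a\leq m<b$ \cite{Z}. Let $\sM$ be the set of strictly upper triangular $N\times N$ matrices $A=(a_{i,j})$ over $\mbn$ with $a_{i,j}\leq1$ for $i\leq m<j$. For $A\in\sM$, put $\deg A=\sum a_{i,j}(\bse_i-\bse_j)$ and
$$\sfF_A=\prod_{j=2}^N\Big(\sfF_{1,j}^{(a_{1,j})}\sfF_{2,j}^{(a_{2,j})}\cdots\sfF_{j-1,j}^{(a_{j-1,j})}\Big),$$
with $j$ increasing from left to right. Write $B\preceq A$ if $\deg B=\deg A$ and
$$\sum_{i\leq s,\,j\geq t}b_{i,j}\leq\sum_{i\leq s,\,j\geq t}a_{i,j}\qquad\text{for all }s<t.$$

\begin{theorem}[{\cite[Ths.~4.5 and 5.2]{DG}}]\label{DGthm}
The $\sfF_A$, $A\in\sM$, form a $\sZ$-basis of $U_\sZ^-$, and $\overline{\sfF_A}\in\sfF_A+\sum_{B\prec A}\sZ\sfF_B$. Hence there is a unique bar-invariant element
$$\sfC_A\in\sfF_A+\sum_{B\prec A}\up^{-1}\mbz[\up^{-1}]\sfF_B.$$
\end{theorem}

In \cite{DG} these elements are labelled by the transpose $A^t$. We call $\{\sfC_A\}$ the \emph{canonical basis}.

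All modules will be finite dimensional and direct sums of weight spaces, where $\sfK_i$ acts as $\up_i^{\mu_i}$ on the space of weight $\mu\in\mbz^N$. On this space the supercommutator $[\sfE_h,\sfF_k]$ acts as $\delta_{h,k}[\mu_h-\mu_{h+1}]$ if $h\neq m$, and as $\delta_{m,k}[\mu_m+\mu_{m+1}]$ if $h=m$. A weight $\la$ is \emph{dominant} if $\la_h\geq\la_{h+1}$ for all $h\neq m$. For such $\la$, the \emph{Kac module} $K(\la)$ is induced from the simple $\bfU(\gl_m\oplus\gl_n)$-module of highest weight $\la$; see \cite{Z} and \cite[\S7]{DG}. Inducing the usual presentation of the latter module shows that the highest weight vector $w_\la\in K(\la)$ satisfies
\begin{equation}\label{ann}
\{u\in\bfU^-\mid uw_\la=0\}=\sum_{h\neq m}\bfU^-\sfF_h^{\la_h-\la_{h+1}+1}.
\end{equation}
Every highest weight module is a quotient of a Kac module. The simple quotient of $K(\la)$ is $L(\la)$, and $v_\la$ denotes the image of $w_\la$. The $L(\la)$ exhaust the simple modules, and their characters are linearly independent.

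For $1\leq j\leq N$, the $\sfK_i^{\pm1}$ with $i\leq j$ and the $\sfE_h,\sfF_h$ with $h<j$ generate a subalgebra $\bfU_j$. It is $\bfU(\gl_j)$ for $j\leq m$ and $\bfU(\gl_{m|j-m})$ for $j>m$. We use the same notation for its modules, with weights in $\mbz^j$. For dominant $\nu\in\mbz^{j-1}$ and $\la\in\mbz^j$, write $\nu\nearrow\la$ if, for all $i<j$,
$$\la_i\geq\nu_i\geq\la_{i+1}\ \text{ when }\hat i=\hat j,\qquad\la_i-\nu_i\in\{0,1\}\ \text{ when }\hat i\neq\hat j.$$

\begin{definition}
For dominant $\la\in\mbz^N$ and $A\in\sM$, define $\la^{[j]}=\la^{[j]}(A)\in\mbz^j$ by
$$\la^{[j]}_i=\la_i-\sum_{k>j}a_{i,k}\qquad(1\leq i\leq j\leq N).$$
Call $A$ a \emph{$\la$-pattern} if all $\la^{[j]}$ are dominant and $\la^{[1]}\nearrow\la^{[2]}\nearrow\cdots\nearrow\la^{[N]}=\la$. Let $\Pat(\la)$ be the set of $\la$-patterns.
\end{definition}

The coefficient of $\al_s$ in $\deg A$ is $\sum_{i\leq s<j}a_{i,j}$. Comparing partial sums therefore gives
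\begin{equation}\label{order}
B\preceq A\iff\la^{[j]}(B)\unrhd\la^{[j]}(A)\ \text{ for all }j.
\end{equation}

\section{Canonical bases for Kac modules}

The parameter of the $\gl_n$-part of $\bfU$ is $\up^{-1}$ rather than $\up$, and we first adjust the canonical basis accordingly. Write $A\in\sM$ as $A'+A''$, where $A'$ is supported in the first $m$ rows and $A''$ in the last $n$ rows. Let $\psi:\bfU^-(\gl_{n|0})\to\bfU^-$ be the ring homomorphism with $\psi(\up)=\up^{-1}$ and $\psi(\sfF_h)=\sfF_{m+h}$. It sends $\sfF_{a,b}$ to $\sfF_{m+a,m+b}$. Regarding $A''$ as an $n\times n$ matrix, put
$$\sfG_{A''}=\psi(\sfC_{A''}),\qquad\sfP_A=\sfF_{A'}\sfG_{A''},$$
where $\sfG_{A''}=1$ if $n\leq1$.

\begin{lemma}\label{commute}
If $h\neq m$ and $\{h,h+1\}\cap\{a,b\}=\emptyset$, then $\sfF_h$ commutes with $\sfF_{a,b}$.
\end{lemma}

\begin{proof}
This is clear unless $a<h<h+1<b$. In that case put $f=\sfF_h$, $x=\sfF_{a,h}$, $z=\sfF_{h+1,b}$ and $q=\up_h=\up_{h+1}$. Then $xz=zx$, both $(f,x)$ and $(f,z)$ satisfy \eqref{Serre}, and
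$$\sfF_{a,b}=zfx-q^{-1}(xzf+fxz)+q^{-2}xfz.$$
With $t=f^2xz-xzf^2$, the commutators of $f$ with $zfx$, $xzf+fxz$ and $xfz$ are $t/[2]$, $t$ and $t/[2]$. The lemma follows since $1+q^{-2}=q^{-1}[2]$.
\end{proof}

By this lemma, $\sfF_A=\sfF_{A'}\sfF_{A''}$, and so $\sfP_A\in\sfF_A+\sum_{B\prec A}\sZ\sfF_B$. Thus the bar involution is unitriangular on $\{\sfP_A\}$ as well. By \cite[Lem.~24.2.1]{Lu}, there is a unique bar-invariant element
\begin{equation}\label{defD}
\sfD_A\in\sfP_A+\sum_{B\prec A}\up^{-1}\mbz[\up^{-1}]\sfP_B\ \subseteq\ \sfF_A+\sum_{B\prec A}\sZ\sfF_B.
\end{equation}
The $\sfD_A$ form a $\sZ$-basis of $U_\sZ^-$. If $n\leq2$, then $\sfP_A=\sfF_A$ and hence $\sfD_A=\sfC_A$.

\begin{lemma}\label{rank two}
Let $h<m$ and $j>h+1$. Put $x=\sfF_h$, $y=\sfF_{h+1,j}$, $z=\sfF_{h,j}=yx-\up^{-1}xy$ and $\tilde z=xy-\up^{-1}yx$. The two families
$$x^{(a)}z^{(b)}y^{(c)}\quad\text{and}\quad y^{(c')}\tilde z^{(b')}x^{(a')},$$
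where $b,c,b',c'\leq1$ if $j>m$, span the same $\mbz[\up^{-1}]$-module $\sL_0$. There is a bijection $(a,b,c)\mapsto(a',b',c')$ under which corresponding elements are congruent modulo $\up^{-1}\sL_0$, and
$$a'=\begin{cases}\max(a+b-c,\,b),&\text{if }j\leq m;\\ \max(a+b-c,\,0),&\text{if }j>m.\end{cases}$$
\end{lemma}

\begin{proof}
If $j\leq m$, then $x,y\in\bfU^-(\gl_m)$ satisfy both Serre relations of type $A_2$. The assertion is then Lusztig's comparison of the two PBW bases of that type \cite[\S42.1]{Lu}, with $(a',b',c')=(a+b-s,\,s,\,b+c-s)$ and $s=\min(a,c)$.

If $j>m$, then $y^2=0$ and \eqref{Serre} holds. These relations show that $x$ commutes with $zy=yxy=y\tilde z$, that $zx=\up xz$, and that $x\tilde z=\up\tilde zx$. Hence $x^{(a)}zy=y\tilde zx^{(a)}$ and, by induction on $a$,
$$yx^{(a+1)}=x^{(a)}z+\up^{-a-1}x^{(a+1)}y,\qquad\tilde zx^{(a)}=x^{(a+1)}y-\up^{-a-1}yx^{(a+1)}.$$
This is a change of basis over $\mbz[\up^{-1}]$ with determinant $1$, under which $x^{(a)}z\equiv yx^{(a+1)}$ and $x^{(a+1)}y\equiv\tilde zx^{(a)}$. The remaining elements $x^{(a)}$ and $y$ belong to both families.
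\end{proof}

For $h\neq m$ and $A\in\sM$, define $\vep_h(A)=e_N$, where $e_{h+1}=a_{h,h+1}$ and, for $j>h+1$,
\begin{equation}\label{eps}
e_j=\begin{cases}\max(e_{j-1}+a_{h,j}-a_{h+1,j},\,a_{h,j}),&\text{if }\hat j=\hat h;\\ \max(e_{j-1}+a_{h,j}-a_{h+1,j},\,0),&\text{if }\hat j\neq\hat h.\end{cases}
\end{equation}

\begin{proposition}\label{ideals}
For $h\neq m$ and $c\geq0$, the left ideal $\bfU^-\sfF_h^c$ has basis $\{\sfD_A\mid\vep_h(A)\geq c\}$.
\end{proposition}

\begin{proof}
Let $\sL$ be the $\mbz[\up^{-1}]$-span of the $\sfP_A$, or equivalently of the $\sfD_A$. We use the following criterion.

$(*)$ \emph{Let $u_1,\ldots,u_s\in\sL$ be congruent modulo $\up^{-1}\sL$ to distinct elements $\sfD_{A_1},\ldots,\sfD_{A_s}$. If $u_1\wedge\cdots\wedge u_s\in\bigwedge^s\bfU^-$ is bar-invariant, then the $u_i$ and the $\sfD_{A_i}$ span the same $\mbq(\up)$-subspace.}

Indeed, expand $u_1\wedge\cdots\wedge u_s$ in exterior products of the $\sfD_A$. The coefficients are bar-invariant elements of $\mbz[\up^{-1}]$, hence integers. They can therefore be read off modulo $\up^{-1}$, which gives $u_1\wedge\cdots\wedge u_s=\sfD_{A_1}\wedge\cdots\wedge\sfD_{A_s}$.

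Suppose first that $h<m$. In $\sfP_A$, the last factor coming from column $h+1$ is $\sfF_h^{(a_{h,h+1})}$. Move this divided power to the right through the columns $j=h+2,\ldots,N$ of $A'$. By Lemma~\ref{commute}, it commutes with all factors of column $j$ except the adjacent pair $\sfF_{h,j}^{(a_{h,j})}\sfF_{h+1,j}^{(a_{h+1,j})}$. At that pair we make the replacement given by Lemma~\ref{rank two}. The three exponents involved range independently of all the others. Hence each replacement turns a $\mbz[\up^{-1}]$-basis of $\sL$ into another one which is congruent to it modulo $\up^{-1}\sL$. Finally, $\sfF_h$ commutes with $\sfG_{A''}$. We arrive at a $\mbz[\up^{-1}]$-basis of $\sL$ of the form
\begin{equation}\label{newbasis}
\{u\sfF_h^{(a)}\mid u\in\mathcal Y,\ a\geq0\},
\end{equation}
where $\mathcal Y$ is a set of homogeneous elements. By \eqref{eps}, the member congruent to $\sfD_A$ has $a=\vep_h(A)$. The members with $a\geq c$ form a basis of $\bfU^-\sfF_h^c$.

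Let $\omega_c(\beta)$ be the exterior product of the members of \eqref{newbasis} of degree $\beta$ with $a\geq c$. Since the only units of $\mbz[\up^{-1}]$ are $\pm1$, we have $\omega_0(\beta)=\pm\bigwedge_{\deg A=\beta}\sfD_A$, and this is bar-invariant. Right multiplication by $\sfF_h^{(c)}$ commutes with the bar involution, and it sends $u\sfF_h^{(a)}$ to $u\sfF_h^{(a+c)}$ times a nonzero bar-invariant scalar. Applying it to $\omega_0(\beta-c\al_h)$ shows that $\omega_c(\beta)$ is bar-invariant. Now $(*)$ proves the proposition for $h<m$.

Suppose next that $h>m$. Apply the case just proved to $\gl_{n|0}$, and use the decomposition $\bfU^-=\bigoplus_{A'}\sfF_{A'}\,\psi(\bfU^-(\gl_{n|0}))$. It follows that $\bfU^-\sfF_h^c$ has basis $\{\sfP_A\mid\vep_h(A)\geq c\}$. This ideal is bar-stable, and the bar involution is unitriangular on the basis. So $(*)$ applies in each degree.
\end{proof}

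\begin{theorem}\label{Kac}
The basis $\{\sfD_A\}$ descends to every Kac module. More precisely, $\sfD_Aw_\la=0$ for $A\notin\Pat(\la)$, and the vectors $\sfD_Aw_\la$ with $A\in\Pat(\la)$ form a basis of $K(\la)$.
\end{theorem}

\begin{proof}
By \eqref{ann} and Proposition~\ref{ideals}, it suffices to show that $A\in\Pat(\la)$ if and only if $\vep_h(A)\leq\la_h-\la_{h+1}$ for all $h\neq m$. Fix $h\neq m$ and put $d_j=\la_h^{[j]}-\la_{h+1}^{[j]}$ for $j>h$. Then $d_N=\la_h-\la_{h+1}$, and $d_j=d_{j-1}+a_{h,j}-a_{h+1,j}$ for $j>h+1$. By \eqref{eps}, $e_N\leq d_N$ holds if and only if, for all $j>h$,
$$a_{h,j}\leq d_j\ \text{ when }\hat j=\hat h,\qquad 0\leq d_j\ \text{ when }\hat j\neq\hat h.$$
The first inequality says that $\la_h^{[j-1]}\geq\la_{h+1}^{[j]}$, and it implies $d_j\geq0$. As $h$ varies, these are exactly the conditions for $A\in\sM$ to be a $\la$-pattern.
\end{proof}

Let $\Res$ denote restriction from $\bfU_N$ to $\bfU_{N-1}$. Sorting the $\la$-patterns by $\la^{[N-1]}$ and comparing characters, we recover the identity
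\begin{equation}\label{resK}
[\Res K(\la)]=\sum_{\nu\nearrow\la}[K(\nu)]
\end{equation}
in the Grothendieck group. For $n=0$ it is the classical branching rule.

\begin{remark}
The modification is needed as soon as $n\geq3$. Put $h=m+1$. The elements $\sfC_A$ of degree $\al_h+\al_{h+1}$ are $\sfF_h\sfF_{h+1}$ and $\sfF_{h+1}\sfF_h-[2]\sfF_h\sfF_{h+1}$. If $\la_h=\la_{h+1}>\la_{h+2}$, the annihilator \eqref{ann} in this degree is spanned by $\sfF_{h+1}\sfF_h$. Hence $\{\sfC_A\}$ descends to all Kac modules if and only if $n\leq2$.
\end{remark}

\section{A branching rule for simple modules}

We recall the diagrams of \cite{BS4} in the notation of \cite{MS}. For dominant $\la\in\mbz^j$, put
$$X(\la)=\{\la_i+m+1-i\mid1\leq i\leq\min(j,m)\},\qquad Y(\la)=\{i-m-\la_i\mid m<i\leq j\}.$$
These sets determine $\la$. The \emph{core} of $\la$ is the pair $\core(\la)=(X(\la)\setminus Y(\la),\,Y(\la)\setminus X(\la))$. An integer lying in neither part of the core is called \emph{free}. We mark a free integer by $\times$ if it lies in $X(\la)\cap Y(\la)$, and by $\circ$ otherwise. The number of crosses depends only on the core and on $j$, and $\la$ is \emph{typical} if this number is $0$.

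A \emph{cap diagram} is a finite set of disjoint, noncrossing arcs (caps) joining free integers, such that every free integer between the ends of a cap is itself an end of a cap. Every dominant weight $\kappa$ has a unique cap diagram whose left ends are the crosses of $\kappa$. We say that $\la$ \emph{matches} $\kappa$ if they have the same core and each cap of $\kappa$ joins a $\times$ of $\la$ to a $\circ$ of $\la$, in either order. All other free integers are then marked $\circ$ in $\la$.

\begin{theorem}[\cite{Br,Ge}]\label{Brundan}
The multiplicity $[K(\la):L(\kappa)]$ is $1$ if $\la$ matches $\kappa$, and is $0$ otherwise. Moreover, $L(\kappa)$ has the same character as the simple $\gl_{m|n}$-module of highest weight $\kappa$.
\end{theorem}

For the Lie superalgebra, the first assertion is Brundan's theorem, in the form given in \cite[\S3]{MS}. Quantum and classical Kac modules have the same characters, so it carries over to $\bfU$ once the second assertion is known. Specialising $U_\sZ^-v_\kappa$ at $\up=1$ shows that the weight multiplicities of $L(\kappa)$ are at least the classical ones. By \cite[Th.~1.2]{Ge}, the classical simple module deforms to a quantum highest weight module with the same character, which gives the opposite inequality. Here one may assume $m\neq n$ and work with $\mathfrak{sl}_{m|n}$. Indeed, in both settings $L(\kappa)$ is the sum of the weight spaces with last coordinate $\kappa_N$ in the simple module $L(\kappa_1,\ldots,\kappa_N,\kappa_N)$ for $\gl_{m|n+1}$.

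For the rest of this section, let $n\geq1$, and let $\la,\kappa\in\mbz^N$ and $\nu,\mu\in\mbz^{N-1}$ be dominant. Place a copy of $\mbz$ on each of two horizontal lines, writing $p$ for upper vertices and $p'$ for lower ones. Join $p$ to $p'$ and to $(p-1)'$. The result is a zigzag path
$$\Gamma:\qquad\cdots,\ p-1,\ (p-1)',\ p,\ p',\ p+1,\ \cdots.$$
We record $\la$ on the upper line and $\nu$ on the lower line. Let $R=X(\la)\cup X(\nu)'$, and let $S$ be the complement of $Y(\la)\cup Y(\nu)'$ in the vertex set of $\Gamma$.

\begin{lemma}\label{dimers}
We have $\nu\nearrow\la$ if and only if each of $R$ and $S$ can be partitioned into edges of $\Gamma$. The partitions are then unique.
\end{lemma}

\begin{proof}
A partition of $R$ is an order preserving bijection $X(\la)\to X(\nu)$ which lowers each element by $0$ or $1$. It exists if and only if $\la_i-\nu_i\in\{0,1\}$ for all $i\leq m$.

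The set $S$ consists of two half-infinite paths and some finite ones. It has a partition, necessarily unique, if and only if each finite path has an even number of vertices. This means that upper and lower vertices alternate in $Y(\la)\cup Y(\nu)'$. Since $|Y(\la)|=|Y(\nu)|+1$, the condition reads
$$k-\la_{m+k}\leq k-\nu_{m+k}<k+1-\la_{m+k+1}\qquad(1\leq k<n),$$
which is the remaining part of $\nu\nearrow\la$.
\end{proof}

Suppose $\nu\nearrow\la$. Colour the edges of the partition of $R$ \emph{red}, and those of the partition of $S$ \emph{blue}. An edge may receive both colours. Since the first vertex of $Y(\la)\cup Y(\nu)'$ is an upper one, the blue edges far to the left are the edges $\{p,p'\}$.

Count each edge with its number of colours. On either line, a vertex then has degree $2$ if it lies in $X\setminus Y$, degree $0$ if it lies in $Y\setminus X$, and degree $1$ if it is free. The edges with exactly one colour therefore form disjoint paths, which we call \emph{strands}. Their ends are precisely the free vertices. Their interior vertices lie in $X\setminus Y$, so each strand is finite and almost all strands consist of one edge.

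Read $\times$ as an arrow pointing down and $\circ$ as an arrow pointing up. A marking of the free vertices \emph{orients} a strand if the two ends have equal marks when they lie on different lines, and opposite marks when they lie on the same line.

\begin{lemma}\label{strands}
Suppose that some pair $\nu\nearrow\la$ has $\core(\la)=\gamma$ and $\core(\nu)=\gamma'$. Then the strands depend only on $\gamma$ and $\gamma'$. An arbitrary pair $(\la,\nu)$ with these cores satisfies $\nu\nearrow\la$ if and only if its marks orient every strand.
\end{lemma}

\begin{proof}
The cores determine the degree of every vertex, and the number of colours on each edge is known far to the left. As $\Gamma$ is a path, these data determine the number of colours on every edge.

The colours alternate along a strand, and an end is marked $\times$ exactly when its edge is red. A strand has an odd number of edges exactly when its ends lie on different lines. Hence the marks of a pair $\nu\nearrow\la$ orient every strand. Any other marking with finitely many crosses which orients every strand is obtained by reversing the marks on finitely many strands. Interchanging the colours on those strands gives partitions of the new sets $R$ and $S$, and Lemma~\ref{dimers} applies.
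\end{proof}

Note that reversing a strand changes the numbers of crosses on the two lines by the same amount. So if a marking orients all strands and its lower line represents a weight in $\mbz^{N-1}$, then its upper line represents a weight in $\mbz^N$.

Now fix $\mu$ and a core $\gamma$, and suppose that $\gamma$ and $\gamma'=\core(\mu)$ satisfy the hypothesis of Lemma~\ref{strands}. Draw the strands, and draw the caps of $\mu$ below the lower line. From each remaining free lower vertex draw a vertical half-line downwards. We obtain disjoint curves in the half-plane bounded by the upper line, of four types:
\begin{itemize}
\item[(i)] closed loops;
\item[(ii)] arcs with both ends on the upper line;
\item[(iii)] curves from the upper line to infinity;
\item[(iv)] curves with both ends at infinity.
\end{itemize}
All but finitely many are of type (iii). By Lemma~\ref{strands}, the pairs $(\la,\nu)$ such that $\core(\la)=\gamma$, $\nu\nearrow\la$ and $\nu$ matches $\mu$ correspond bijectively to the orientations of these curves in which every half-line points upwards. A curve of type (iv) has no such orientation. A curve of type (iii) has one, and its upper end is then marked $\circ$. A curve of type (i) or (ii) has two, and the ends of an arc receive opposite marks.

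Suppose there is no curve of type (iv). By planarity, the arcs of type (ii) define a cap diagram on the upper line. Marking their left ends by $\times$ gives a dominant weight in $\mbz^N$ with core $\gamma$, which we denote by $\mu{\uparrow}\gamma$. Let $c(\mu,\gamma)$ be the number of loops. If there is a curve of type (iv), or if the hypothesis of Lemma~\ref{strands} fails, we leave $\mu{\uparrow}\gamma$ undefined. By \eqref{resK} and Theorem~\ref{Brundan}, the count of orientations gives
\begin{equation}\label{count}
[\Res K(\la):L(\mu)]=2^{c(\mu,\gamma)}\,[K(\la):L(\mu{\uparrow}\gamma)]\qquad\text{whenever }\core(\la)=\gamma.
\end{equation}
Here and below, a term involving an undefined $\mu{\uparrow}\gamma$ is read as $0$.

\begin{theorem}\label{branching}
Let $\kappa\in\mbz^N$ and $\mu\in\mbz^{N-1}$ be dominant, and let $\gamma=\core(\kappa)$. Then
$$[\Res L(\kappa):L(\mu)]=\begin{cases}2^{c(\mu,\gamma)},&\text{if }\kappa=\mu{\uparrow}\gamma;\\0,&\text{otherwise.}\end{cases}$$
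In particular, $L(\mu)$ occurs in the restriction of at most one simple module with a given core.
\end{theorem}

\begin{proof}
Fix $\mu$ and $\gamma$. For $\kappa$ with core $\gamma$, let $f(\kappa)$ be the difference between the two sides. By \eqref{count},
$$\sum_\kappa[K(\la):L(\kappa)]\,f(\kappa)=0\qquad\text{whenever }\core(\la)=\gamma.$$
Put $s(\kappa)=\kappa_1+\cdots+\kappa_m$. If $L(\mu)$ occurs in $\Res L(\kappa)$, then $s(\kappa)\geq s(\mu)$. Hence $s$ is bounded below on the support of $f$. If $f\neq0$, choose $\la$ in its support with $s(\la)$ minimal. Every composition factor $L(\kappa)$ of $K(\la)$ with $\kappa\neq\la$ has $s(\kappa)<s(\la)$, since $\kappa$ arises from $\la$ by moving crosses to the left. The displayed equation then gives $f(\la)=0$, a contradiction.
\end{proof}

\section{Bases for the simple modules of $\bfU(\gl_{m|n})$}

Fix a dominant weight $\la\in\mbz^N$. For $A\in\Pat(\la)$ and $m\leq j\leq N$, put $X_j=X(\la^{[j]})$ and $Y_j=Y(\la^{[j]})$. For $j>m$, let
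$$r_j:X_j\longrightarrow X_{j-1}\quad\text{and}\quad b_j:\mbz\setminus Y_{j-1}\longrightarrow\mbz\setminus Y_j$$
be the order preserving bijections, the second one normalised by $b_j(p)=p$ for $p\ll0$. They record the red and the blue edges of the pair $\la^{[j-1]}\nearrow\la^{[j]}$.

\begin{definition}\label{admissible}
For $c\in X_N\cap Y_N$, the \emph{walk from $c$} starts at $(c,N)$, heading down. A step down leads from $(p,j)$ to $(r_j(p),j-1)$, and a step up leads from $(p,j-1)$ to $(b_j(p),j)$. The walk reverses its direction at each point $(p,j)$ with $p\in X_j\setminus Y_j$, and keeps it at all other points. It ends on reaching a point $(c^*,N)$ with $c^*\notin X_N$.

The pattern $A$ is \emph{admissible} if $c^*>c$ for all $c\in X_N\cap Y_N$. Let $\Adm(\la)$ be the set of admissible $\la$-patterns.
\end{definition}

If $\la$ is typical, there are no walks and every pattern is admissible. To relate the walks to \S4, put
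$$\kappa^{[m]}=\la^{[m]},\qquad\kappa^{[j]}=\kappa^{[j-1]}{\uparrow}\core(\la^{[j]})\quad(m<j\leq N),\qquad\kappa(A)=\kappa^{[N]}.$$

\begin{lemma}\label{walks}
For $A\in\Pat(\la)$, each $\kappa^{[j]}$ is defined and $\la^{[j]}$ matches $\kappa^{[j]}$. Every walk ends, and $A$ is admissible if and only if $\kappa(A)=\la$.
\end{lemma}

\begin{proof}
If $\la^{[j-1]}$ matches $\kappa^{[j-1]}$, then $L(\kappa^{[j-1]})$ occurs in $\Res K(\la^{[j]})$ by \eqref{resK}. So the first assertion follows from \eqref{count} by induction.

Stack the strands of the pairs $\la^{[i-1]}\nearrow\la^{[i]}$ for $m<i\leq j$, joining them at free vertices only. We claim that two free vertices of row $j$ are connected exactly when they are the ends of a cap of $\kappa^{[j]}$, and that the other free vertices of row $j$ are connected to row $m$. This is trivial for $j=m$. If it holds for $j-1$, then the curves below row $j-1$ which meet that row may be replaced by the caps and half-lines of $\kappa^{[j-1]}$. The claim for $j$ then becomes the definition of $\kappa^{[j]}$.

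A walk goes down along red edges and up along blue edges, and it turns at the interior vertices of strands. Hence the walk from $c$ traces the curve starting at $(c,N)$. Since $\la$ matches $\kappa(A)$, the cross $c$ is an end of a cap of $\kappa(A)$, and $c^*$ is the other end. Thus $A$ is admissible exactly when all crosses of $\la$ are left ends of these caps, that is, when $\la=\kappa(A)$.
\end{proof}

We next decompose modules along the chain $\bfU_1\subset\cdots\subset\bfU_N$. Consider a nonsplit extension $0\to L(\mu)\to E\to L(\nu)\to0$ of $\bfU_j$-modules. The duality defined by $\tau$ preserves characters, so it fixes the simple modules. After applying it if necessary, we may assume that $\mu$ is not strictly higher than $\nu$. Then $E$ is generated by a highest weight vector of weight $\nu$. It is therefore a quotient of $K(\nu)$, and $\core(\mu)=\core(\nu)$.

It follows that every $\bfU_j$-module is uniquely a direct sum, over all cores $\gamma$, of submodules whose composition factors have core $\gamma$. Let $p_{j,\gamma}$ be the corresponding projections. They commute with all $\bfU_j$-homomorphisms. On a $\bfU$-module $M$, they therefore commute with the $\sfK_i$ and with each other, also for different $j$. For a sequence of cores $\chi=(\gamma_1,\ldots,\gamma_N)$, put $p^\chi=\prod_jp_{j,\gamma_j}$ and $M^\chi=p^\chi M$. Then $M=\bigoplus_\chi M^\chi$, and $M\mapsto M^\chi$ is an exact functor. For $A\in\Pat(\la)$, put
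$$\chi(A)=(\core(\la^{[1]}),\ldots,\core(\la^{[N]})).$$

\begin{proposition}\label{disjoint}
For each $\chi$ there is at most one dominant weight $\kappa$ with $L(\kappa)^\chi\neq0$. If $\chi=\chi(A)$ with $A\in\Pat(\la)$, then there is one, namely $\kappa(A)$.
\end{proposition}

\begin{proof}
For $n=0$ a core determines the weight, and the second assertion is the classical branching rule. Let $n\geq1$ and $\chi'=(\gamma_1,\ldots,\gamma_{N-1})$. By exactness, $L(\kappa)^\chi\neq0$ if and only if $\core(\kappa)=\gamma_N$ and $\Res L(\kappa)$ has a composition factor $L(\mu)$ with $L(\mu)^{\chi'}\neq0$. By induction there is at most one such $\mu$, and it is $\kappa^{[N-1]}$ if $\chi=\chi(A)$. Now apply Theorem~\ref{branching}.
\end{proof}

The next result gives one basis of $K(\la)$ which is compatible with all of its submodules.

\begin{theorem}\label{submodules}
For $A\in\Pat(\la)$, let $\xi_A=p^{\chi(A)}\sfD_Aw_\la$. Then
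\begin{equation}\label{xi}
\xi_A\in\sfD_Aw_\la+\spn\{\sfD_Bw_\la\mid B\prec A\}.
\end{equation}
Every submodule $M$ of $K(\la)$ has the basis $\{\xi_A\mid A\in\Pat(\la),\ [M:L(\kappa(A))]=1\}$.
\end{theorem}

\begin{proof}
Put $K=K(\la)$. For a lower order ideal $I$ of $(\sM,\preceq)$, let $K_I$ be the span of the $\sfF_Bw_\la$ with $B\in I$. By \eqref{defD} and Theorem~\ref{Kac}, it has basis $\{\sfD_Bw_\la\mid B\in I\cap\Pat(\la)\}$. Hence $K_I\cap K_J=K_{I\cap J}$.

For $\nu\in\mbz^j$, let $I(j,\nu)=\{B\in\sM\mid\la^{[j]}(B)\unrhd\nu\}$, and let $I^\circ(j,\nu)$ be the subset where $\la^{[j]}(B)\neq\nu$. Both are order ideals by \eqref{order}. Let $W$ be the sum of the $\bfU_j$-weight spaces of $K$ with weights $\unrhd\nu$, and let $W^\circ$ be the same sum with the weight $\nu$ omitted. We claim that
\begin{equation}\label{filtration}
K_{I(j,\nu)}=\bfU_j^-W,\qquad K_{I^\circ(j,\nu)}=\bfU_j^-W^\circ.
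\end{equation}
Write $B=B_1+B_2$, where $B_1$ consists of the first $j$ columns. Then $\sfF_B=\sfF_{B_1}\sfF_{B_2}$, the $\sfF_{B_1}$ span $\bfU_j^-$, and $\sfF_{B_2}w_\la$ has $\bfU_j$-weight $\la^{[j]}(B)$. So the left-hand sides are $\bfU_j^-$-stable and are contained in the right-hand sides. They contain $W$ and $W^\circ$ respectively, because the $\bfU_j$-weight of $\sfF_Bw_\la$ is $\unlhd\la^{[j]}(B)$. This proves \eqref{filtration}.

The space $W$ is stable under the $\sfE_h$ with $h<j$ and under every $\bfU_j$-endomorphism of $K$. Hence $K_{I(j,\nu)}$ is a $\bfU_j$-submodule which is stable under these endomorphisms. The first property shows that it is stable under $p_{k,\gamma}$ for $k\leq j$, and the second shows the same for $k\geq j$. The same holds for $K_{I^\circ(j,\nu)}$. By \eqref{order}, for every $A\in\sM$,
$$K_{\preceq A}:=K_{\{B\mid B\preceq A\}}=\bigcap_jK_{I(j,\la^{[j]}(A))}.$$
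Thus $K_{\preceq A}$ and $K_{\prec A}:=\sum_{B\prec A}K_{\preceq B}$ are stable under all the projections.

Now let $A\in\Pat(\la)$, $\nu=\la^{[j]}(A)$ and $\gamma=\core(\nu)$. By \eqref{filtration}, the $\bfU_j$-module $K_{I(j,\nu)}/K_{I^\circ(j,\nu)}$ is generated by highest weight vectors of weight $\nu$. So $p_{j,\gamma}$ acts on it as the identity, and
$$(p_{j,\gamma}-1)\sfD_Aw_\la\in K_{\preceq A}\cap K_{I^\circ(j,\nu)}\subseteq K_{\prec A}.$$
Applying this for every $j$ gives \eqref{xi}. Consequently the $\xi_A$ form a basis of $K$, and those with $\chi(A)=\chi$ form a basis of $K^\chi$.

Finally, let $M\subseteq K$ be a submodule and $\chi=\chi(A)$. By exactness and Proposition~\ref{disjoint},
$$\dim M^\chi=[M:L(\kappa(A))]\cdot\dim L(\kappa(A))^\chi.$$
Since $[K:L(\kappa(A))]=1$, we have $M^\chi=K^\chi$ if $L(\kappa(A))$ occurs in $M$, and $M^\chi=0$ otherwise.
\end{proof}

We can now prove the main theorem.

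\begin{theorem}\label{main}
Let $\la\in\mbz^{m+n}$ be any dominant weight.
\begin{itemize}
\item[(1)] The vectors $\sfC_Av_\la$ with $A\in\Adm(\la)$ form a basis of $L(\la)$.
\item[(2)] A matrix $A\in\sM$ lies in $\Adm(\la)$ if and only if $\sfC_Av_\la\notin\spn\{\sfC_Bv_\la\mid B\prec A\}$.
\end{itemize}
Both assertions also hold for the basis $\{\sfD_A\}$ and for the PBW basis $\{\sfF_A\}$.
\end{theorem}

\begin{proof}
Let $\{u_A\}$ be any of the three bases. The transition matrices between them are unitriangular. Hence $L_{\prec A}=\spn\{u_Bv_\la\mid B\prec A\}$ does not depend on the choice, and neither does the class of $u_Av_\la$ modulo $L_{\prec A}$.

By Theorem~\ref{submodules} and Lemma~\ref{walks}, the maximal submodule $\rad K(\la)$ has basis $\{\xi_A\mid A\in\Pat(\la)\setminus\Adm(\la)\}$. In particular, $\dim L(\la)=|\Adm(\la)|$. If $A\notin\Adm(\la)$, then either $\sfD_Aw_\la=0$ or $\xi_A\in\rad K(\la)$. In both cases $u_Av_\la\in L_{\prec A}$, using \eqref{xi} in the second. By induction on $\preceq$, every $u_Av_\la$ is therefore a linear combination of the $u_Bv_\la$ with $B\preceq A$ and $B\in\Adm(\la)$. So the admissible vectors span $L(\la)$, and (1) follows by comparing dimensions. If $A$ is admissible, then $L_{\prec A}$ is spanned by other members of this basis, and so it does not contain $u_Av_\la$. This completes the proof of (2).
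\end{proof}

\begin{corollary}\label{character}
For every dominant $\la\in\mbz^{m+n}$, the simple module of highest weight $\la$ over $\bfU$, or over $\gl_{m|n}$, has character
$$\ch L(\la)=\sum_{A\in\Adm(\la)}e^{\la-\deg A}.$$
\end{corollary}

\begin{remark}
Theorem~\ref{main} also holds for the Lie superalgebra, with the three bases specialised at $\up=1$. Indeed, $U_\sZ^-\sfF_h^c$ lies in the $\sZ$-span of the $\sfD_A$ with $\vep_h(A)\geq c$. Right multiplication by an even generator remains injective at $\up=1$, so a dimension count shows that Proposition~\ref{ideals} specialises. The subsequent proofs then apply unchanged. For $n=0$ one obtains a monomial basis of the kind found by Carter and Lusztig \cite{CL}.
\end{remark}

\section{Examples: an atypical module and the polynomial representations}

\begin{example}
Let $m=n=2$ and $\la=(1,0\,|\,0,-1)$, so that $X_4=Y_4=\{1,3\}$. There are $64$ patterns. If $X_3=\{1,2\}$ and $Y_3=\{1\}$, the walk from $3$ is $(3,4),(2,3),(2,4)$, and the pattern is not admissible. If $X_3=X_2=\{1,2\}$ and $Y_3=\{2\}$, the two walks are
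$$(1,4),(1,3),(2,4)\qquad\text{and}\qquad(3,4),(2,3),(2,2),(3,3),(4,4),$$
and the pattern is admissible. A set $X_2=\{p,q\}$ allows $|p-q|$ choices of $\la^{[1]}$. The complete list of admissible patterns is as follows.
$$\begin{array}{c|c|l|c}
X_3&Y_3&X_2&\text{number of patterns}\\\hline
\{1,3\}&\{1\}&\{1,3\},\ \{1,2\}&3\\
\{1,3\}&\{2\}&\{1,3\},\ \{1,2\},\ \{0,3\},\ \{0,2\}&8\\
\{1,2\}&\{2\}&\{1,2\},\ \{0,2\}&3
\end{array}$$
The total is $14$, the dimension of the corresponding classical module $\mathfrak{psl}_{2|2}$.
\end{example}

We now turn to the question of Du and Gu. By \cite[\S7]{DG}, the simple polynomial representations are the modules $L(\tilde\pi)$, where $\pi$ is a partition with $\pi_{m+1}\leq n$ and
$$\tilde\pi=(\pi_1,\ldots,\pi_m\,|\,(\pi_{m+1},\pi_{m+2},\ldots)^t).$$
A \emph{semistandard supertableau} of shape $\pi$ has entries in $\{1,\ldots,N\}$ and weakly increasing rows and columns, with no entry $\leq m$ repeated in a column and no entry $>m$ repeated in a row. The character of $L(\tilde\pi)$ is the generating function of these tableaux by content; see \cite{BR} and \cite[Th.~7.6]{DG}. For such a tableau $\sfT$, define $A(\sfT)=(a_{i,j})\in\sM$ by setting, for $i<j$,
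$$a_{i,j}=\begin{cases}\text{the number of entries $j$ in row $i$},&\text{if }i\leq m;\\ \text{the number of entries $j$ in column $i-m$ below row $m$},&\text{if }i>m.\end{cases}$$

\begin{theorem}\label{polynomial}
The map $\sfT\mapsto A(\sfT)$ is a bijection from the semistandard supertableaux of shape $\pi$ onto $\Adm(\tilde\pi)$. Hence the vectors $\sfC_{A(\sfT)}v_{\tilde\pi}$ form a basis of $L(\tilde\pi)$.
\end{theorem}

\begin{proof}
Put $\la=\tilde\pi$, and let $\sigma_j$ be the shape formed by the entries $\leq j$ of $\sfT$. By construction, $\la^{[j]}(A(\sfT))$ is the $\bfU_j$-weight $\tilde\sigma_j$. So $\sfT\mapsto A(\sfT)$ is injective, and semistandardness gives $A(\sfT)\in\Pat(\la)$. Sort the tableaux of shape $\sigma_j$ with entries $\leq j$ by the shape of their entries $<j$. The character formula then shows that $L(\tilde\sigma_{j-1})$ occurs in the restriction of $L(\tilde\sigma_j)$ to $\bfU_{j-1}$. Hence $L(\la)^{\chi(A(\sfT))}\neq0$, and $A(\sfT)$ is admissible by Proposition~\ref{disjoint} and Lemma~\ref{walks}. Both sets have $\dim L(\la)$ elements.
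\end{proof}

By the proof of \cite[Th.~7.10]{DG}, these vectors are, up to sign, images of canonical basis elements of the quantum Schur superalgebra. So the theorem provides a canonical choice of the index set denoted there by $M(m|n,\pi)$.

\section{Descent to simple modules}

In Theorem~\ref{main}, the non-admissible vectors are combinations of lower ones, but they need not vanish. No other choice of basis avoids this. For $\gl_{2|1}$, the failure of the canonical basis itself was observed in \cite[\S8]{CHW}.

\begin{proposition}\label{nogo}
If $n\geq2$, no $\mbq(\up)$-basis of $\bfU^-$ descends to all simple polynomial representations. If $m\geq2$ and $n=1$, no basis descends to all the modules $L(\la)$.
\end{proposition}

\begin{proof}
A plane in $\bfU^-$ lies in the span of finitely many members of any given basis. It therefore has only finitely many different intersections with subspaces spanned by subsets of that basis. So it suffices to find a plane which meets the relevant annihilators in infinitely many lines.

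Let $n\geq2$ and $\la=(1,\ldots,1\,|\,b,0,\ldots,0)$ with $b\geq1$. Then $\la=\tilde\pi$ for $\pi=(1^{m+b})$. Put $x=\sfF_m\sfF_{m+1}$ and $y=\sfF_{m+1}\sfF_m$. The commutation relations give
\begin{align*}
\sfE_mxv_\la&=[b]\sfF_{m+1}v_\la,&\sfE_{m+1}xv_\la&=[b]\sfF_mv_\la,\\
\sfE_myv_\la&=[b+1]\sfF_{m+1}v_\la,&\sfE_{m+1}yv_\la&=[b+1]\sfF_mv_\la.
\end{align*}
Since $\sfF_{m+1}v_\la\neq0$, we have $xv_\la\neq0$. The vector $([b]y-[b+1]x)v_\la$ is killed by every $\sfE_h$, so it is zero. Thus the annihilator of $v_\la$ meets $\spn\{x,y\}$ in the line through $[b]y-[b+1]x$, and these lines are pairwise distinct.

For $m\geq2$ and $n=1$, take $\la=(b,\ldots,b,0\,|-b-1)$, $x=\sfF_m\sfF_{m-1}$ and $y=\sfF_{m-1}\sfF_m$. Then $\sfE_{m-1}$ sends $xv_\la$ and $yv_\la$ to $[b]\sfF_mv_\la$ and $[b+1]\sfF_mv_\la$, while $\sfE_m$ sends them to $-[b]\sfF_{m-1}v_\la$ and $-[b+1]\sfF_{m-1}v_\la$. The conclusion is the same.
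\end{proof}

For $b=2$, the relation $[2]yv_\la=[3]xv_\la$ also shows that the basis in Theorem~\ref{main} need not be a $\sZ$-basis of $U_\sZ^-v_\la$.

Finally, we treat all simple modules in the case $n=1$, where $\sfC_A=\sfD_A$. If $\la$ is typical, then $L(\la)=K(\la)$ and the canonical basis descends. Otherwise there is a unique $k\leq m$ such that
\begin{equation}\label{atypical}
\la_k+\la_{m+1}+m-k=0.
\end{equation}

\begin{theorem}\label{n=1}
Let $n=1$, and let $\la$ be a dominant weight satisfying \eqref{atypical}. Then
$$\Adm(\la)=\{A\in\Pat(\la)\mid a_{k,m+1}=0\}.$$
The canonical basis descends to $L(\la)$ if and only if $\la_k=\la_m$.
\end{theorem}

\begin{proof}
There is one walk, starting from $c=\la_k+m+1-k$, and it traces a single strand. Its first edge is $\{c,c'\}$ if $a_{k,N}=0$, and $\{c,(c-1)'\}$ if $a_{k,N}=1$. A strand is a subpath of $\Gamma$, so it ends to the right of $c$ in the first case and to the left in the second. This describes $\Adm(\la)$.

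Let $l\leq m$ be maximal with $\la_l=\la_k$. Since $\la^{[m]}(A)$ is dominant,
\begin{equation}\label{column}
A\in\Pat(\la)\setminus\Adm(\la)\ \Longrightarrow\ a_{k,N}=a_{k+1,N}=\cdots=a_{l,N}=1.
\end{equation}

Suppose $l=m$, and let $A$ be a non-admissible pattern. If $B\preceq A$, then \eqref{order} with $j=m$ gives $\sum_{i\geq k}b_{i,N}\geq\sum_{i\geq k}a_{i,N}=m-k+1$, and so $b_{k,N}=1$. Thus no admissible pattern lies below $A$, and $\sfC_Av_\la=0$ by the proof of Theorem~\ref{main}. Together with Theorem~\ref{Kac}, this shows that the canonical basis descends.

Suppose now that $l<m$ and that the canonical basis descends. Let $A$ have $a_{k,N}=\cdots=a_{l,N}=1$ and all other entries $0$. It is a non-admissible pattern, so $\sfC_Aw_\la\in\rad K(\la)$. By \eqref{column}, a non-admissible pattern whose last column has sum $l-k+1$ has the same last column as $A$. It follows from Theorem~\ref{submodules} that $\la-\deg A+\al_h$ is not a weight of $\rad K(\la)$ for $h<m$. Hence
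\begin{equation}\label{singular}
\sfE_h\sfC_Aw_\la=0\qquad(h<m).
\end{equation}

The $\sZ$-module $U_\sZ^-w_\la$ has basis $\{\sfC_Bw_\la\mid B\in\Pat(\la)\}$. Its specialisation at $\up=1$ over $\mbq$ is a highest weight $\gl_{m|1}$-module with the dimension of the classical Kac module, and so it is that module. As a $\gl_m$-module it is $\Lambda\otimes V$. Here $\Lambda$ is the exterior algebra on the matrix units $e_{N,1},\ldots,e_{N,m}$, and $V$ is simple with highest weight vector $w$. Declare the monomials in $\Lambda$ orthonormal, and give $V$ its contravariant form with $(w,w)=1$. The product form on $\Lambda\otimes V$ is positive definite, and $e_{i,j}$ is adjoint to $e_{j,i}$ for $i,j\leq m$. It is integer valued on the tensor product of the standard $\mbz$-forms of $\Lambda$ and $V$, which contains the images of all $\sfF_Bw_\la$.

Let $\zeta$ and $u$ be the images of $\sfC_Aw_\la$ and $\sfF_Aw_\la$. Then $\zeta\neq0$ and $u=\pm(e_{N,k}\wedge\cdots\wedge e_{N,l})\otimes w$. A matrix supported in the last column is determined by its degree, so every $B\prec A$ has a nonzero entry in its first $m$ columns. Hence $\zeta-u\in\sum_{h<m}e_{h+1,h}(\Lambda\otimes V)$, and this space is orthogonal to $\zeta$ by \eqref{singular}. Therefore
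$$1=(u,u)=(\zeta,\zeta)+(\zeta-u,\zeta-u).$$
Both summands are nonnegative integers and the first is positive, so $\zeta=u$. But $e_{l,l+1}u\neq0$ because $l<m$. This contradicts \eqref{singular}.
\end{proof}

An atypical simple polynomial representation of $\bfU(\gl_{m|1})$ has $k=m$. So \cite[Cor.~7.12]{DG} is a special case of Theorems~\ref{Kac} and~\ref{n=1}.

\end{document}
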